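\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\od}{\overline{d}}
\newcommand{\oX}{\overline{\mathfrak{X}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\oDiff}{\overline{\mathrm{Diff}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\title{On the Strong Homotopy Secondary Calculus of a Diffiety}
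\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic cohomologies of a foliation, or of a diffiety, carry a differential calculus known as \emph{secondary calculus}. Vitagliano showed that the Lie-Rinehart algebra of secondary vector fields is induced by a strong homotopy structure on cochains, and conjectured the same for every secondary construction. I prove this for all algebraic structures defined by transversal multidifferential operators, over any operad and in finite or infinite dimension. The homotopies are differential operators, and they are unique up to a contractible choice. A homotopy of level $j$ attached to an identity with $N$ derivatives can be chosen of order at most $N-2j$. This bound is attained, for all $j\geq1$ and $N\geq 2j$, on every foliation that has no complementary foliation. Finally, I show that the conjecture fails for secondary operators of positive degree.
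\end{abstract}
\maketitle

\section{Introduction}

A foliation, and more generally the infinite prolongation of a system of partial differential equations (a \emph{diffiety}), is a manifold with an involutive distribution $C$ of finite rank. The space of integral manifolds of $C$ is usually very singular. Vinogradov's secondary calculus \cite{v01} replaces functions, vector fields, differential operators, etc., on this space by the cohomologies of complexes $(\oL\otimes E,\od)$. Here $\oL$ is the algebra of differential forms along $C$, and $E$ is a module with a flat connection along $C$.

The main theorem of \cite{v14} concerns $E=\oX$, the normal vector fields of a foliation. It states that a distribution complementary to $C$ makes $(\oL,\oL\otimes\oX)$ into a strong homotopy (SH) Lie-Rinehart algebra, that no operation has more than three entries, and that different complements give canonically isomorphic structures. It was offered as evidence for the following

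\begin{conjecture}[{Vitagliano \cite[Conjecture 1]{v14}}]\label{Conj}
Each construction of secondary calculus is induced by a homotopy structure on the corresponding characteristic cochains.
\end{conjecture}

Over a field, any structure on cohomology can be moved to cochains by choosing representatives. So the conjecture has content only if the homotopies are required to be geometric, and I require them to be differential operators. By a \emph{secondary structure} I mean any family of transversal multidifferential operators subject to any family of multilinear identities, that is, an algebra over a colored operad. On a foliation, these are the structures given by multidifferential operators on the local leaf spaces. They include Cartan calculus, the Schouten and Fr\"olicher-Nijenhuis brackets, composition of differential operators, and transversal Poisson brackets. I prove the following.

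\begin{enumerate}
\item On any diffiety, every secondary structure comes from an SH structure made of differential operators, and the space of all such SH structures is contractible (Theorem \ref{Main}).
\item A homotopy of level $j$ attached to an identity with $N$ derivatives can be chosen of order at most $N-2j$. In particular, it can be chosen to be zero if $2j>N$ (Theorem \ref{Main}).
\item A first order structure over a Koszul operad needs only one level of homotopies. It is determined by a splitting, and is canonical up to canonical isomorphisms (Theorem \ref{First}). The SH Lie-Rinehart algebra of \cite{v14} is one example.
\item If a foliation has a complementary foliation, no homotopies are ever needed. If it has none, the bound $N-2j$ is attained for all $j\geq1$ and $N\geq2j$ (Theorem \ref{Sharp}).
\item Transversal operators are the secondary operators of degree zero. Statement (1) is false for secondary operators of degree one (Proposition \ref{Massey}).
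\end{enumerate}

As far as I know, the conjecture has so far been verified one structure at a time (see the survey \cite{psv}). The SH Lie-Rinehart algebra goes back to Huebschmann \cite{h05}, and the $L_\infty$-algebra of a presymplectic manifold to Oh and Park \cite{op05}. Vitagliano \cite{v15} found an $A_\infty$-algebra of normal differential operators, which Sti\'enon, Vitagliano and Xu \cite{svx} extended to Lie pairs. Bandiera, Chen, Sti\'enon and Xu \cite{bcsx} treated polyvector fields. Bandiera, Sti\'enon and Xu \cite{bsx} obtained $L_\infty$-algebras of polyvector fields and of polydifferential operators by homotopy transfer from Fedosov resolutions. They expected the same method to give a homotopy braces algebra, and left this for future work. For foliations, it follows from Corollary \ref{Braces} below. The uniqueness statements in these papers compare the structures obtained from different auxiliary data, whereas Theorem \ref{Main} compares all differential SH structures inducing a given secondary one.

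Several ingredients are borrowed. The scheme of the proof, namely lifting along a DG operad of differential endomorphisms with no cohomology in negative degrees, is that of Markl and Shnider \cite{ms98}, who applied it to forms of top degree on jet spaces. For linear scalar operators on a foliation, the quasi-isomorphism in Theorem \ref{Res}(1) is in \cite{v15}. The operad of multidifferential operators appears in \cite{km01}. Counting some derivatives twice is the idea of the Heisenberg calculus (see \cite{r94,j16} for its use on differential forms), and the proof of Lemma \ref{Tlemma} is modeled on the usual proof of Kashiwara's lemma on $\cD$-modules.

I do not treat singular distributions. Nor do I treat operations of infinite order, such as the brackets of local functionals built from the Euler operator. For the latter see \cite{bfls,ms98}.

The paper has three parts. The first one is algebraic. Section \ref{SO} introduces secondary operators, Section \ref{NF} gives a normal form for them, Section \ref{SHS} proves the main theorem, and Section \ref{CS} deals with first order structures. The second part contains examples (Section \ref{Ex}), the optimality of the bound (Section \ref{Opt}) and the counterexample (Section \ref{Pos}). The third part consists of two appendixes, one with computational details and one extending the general theorems to Lie pairs.

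\subsection{Conventions and notations}

The ground field $K$ has characteristic zero, and the Koszul sign rule is always in force. Operads are symmetric and colored, and $\Phi\circ_i\Psi$ is the insertion of $\Psi$ in the $i$th entry of $\Phi$. My reference for operads is \cite{lv12}. Tensor products of modules are over the algebra of functions $\cO$, and all others are over $K$. Filtrations are increasing, exhaustive, and zero in negative indices. If no filtration on a module $E$ is specified, it is the \emph{trivial} one, $E_0=E$.

\part{Algebraic Foundations}

\section{Secondary Operators}\label{SO}

Let $\cO$ be a commutative unital $K$-algebra, and $C\subset\mathrm{Der}\,\cO$ a submodule closed under commutators.

\begin{definition}
A \emph{splitting} is a finite family of elements $x^a\in\cO$, $X_a\in C$ such that $X=\sum_aX(x^a)X_a$ for all $X\in C$. I call $(\cO,C)$ a \emph{diffiety} if it has a splitting.
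\end{definition}

A splitting shows that $C$ is projective and finitely generated. It also defines a projector $Y\mapsto Y^C:=\sum_aY(x^a)X_a$ of $\mathrm{Der}\,\cO$ onto $C$, whose kernel I denote by $V$. On a foliated manifold every complement $V$ arises in this way, because the $1$-forms are generated by the differentials of finitely many functions. On the infinite prolongation of a PDE, take for the $x^a$ the components of an embedding of the manifold of independent and dependent variables into a Euclidean space. Their differentials generate the projective module $C^\ast$, so suitable $X_a$ exist.

Fix a splitting and put $P^a_c:=X_c(x^a)$. Then
\begin{equation}\label{P}
\sum_aP^a_cX_a=X_c,\qquad\sum_aP^b_aP^a_c=P^b_c .
\end{equation}

A \emph{$C$-module} is an $\cO$-module $E$ with a flat connection $\nabla_X$, $X\in C$. No finiteness or projectivity is assumed. Its \emph{characteristic cochains} form the Chevalley-Eilenberg complex $(\oL\otimes E,\od)$, where $\oL=\Lambda^\bullet C^\ast$. I allow $E$ to be graded, to be filtered by graded $C$-submodules $E_p$, and to have an \emph{internal differential}, which is $\cO$-linear and preserves $\nabla$ and the filtration. The filtration of $\oL\otimes E$ is by the $\oL\otimes E_p$. On a first reading, one may take $E$ trivially filtered and concentrated in degree zero.

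Let $\Phi:E_1\times\cdots\times E_k\to F$ be a $K$-multilinear map of filtered $\cO$-modules. For $f\in\cO$ put
\[
\delta_i(f)\Phi:=\Phi\circ_if-f\Phi,\qquad w^a_i\Phi:=\sum_cP^a_c\,\delta_i(x^c)\Phi .
\]
All these operations on $\Phi$ commute, and $\sum_aP^b_aw^a_i=w^b_i$.

\begin{definition}
Let $\epsilon\in\{1,2\}$. Give $\delta_i(f)$ weight $1$ and $w^a_i$ weight $\epsilon$. The map $\Phi$ has \emph{$\epsilon$-order} at most $N$ if
\[
(\omega\Phi)(E_{1,p_1},\ldots,E_{k,p_k})\subset F_{N-m+p_1+\cdots+p_k}
\]
for all $p_i$ and all monomials $\omega$ of weight $m\geq0$ in these operations. The $1$-order is called the \emph{order}, and the $2$-order the \emph{Heisenberg order}.
\end{definition}

For trivial filtrations the condition says that $\omega\Phi=0$ when $m>N$. In that case the order is the usual total order of a multidifferential operator, and operators of negative order vanish. The order does not depend on the splitting and never exceeds the Heisenberg order. The latter counts a derivative along $V$ once and a derivative along $C$ twice. The operators $\od$ and $\nabla_X$ have $\epsilon$-order at most $\epsilon$.

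\begin{lemma}\label{Add}
The $\epsilon$-order of $\Phi\circ_i\Psi$ is at most the sum of the $\epsilon$-orders of $\Phi$ and $\Psi$.
\end{lemma}

The proof is in Appendix \ref{Comp}.

Let $\Diff(E_1,\ldots,E_k;F)$ be the module of maps of finite order. When the $E_i$ are $C$-modules, let $I$ be the submodule spanned by the operators $\Psi\circ_i\nabla_X$, with $\Psi$ of finite order and $X\in C$. Put $\oDiff:=\Diff/I$, and let $\oDiff_N$ consist of the classes having a representative of order at most $N$. If $F$ is a $C$-module too, left composition with $\nabla_X$ makes $\oDiff$ a $C$-module.

\begin{definition}
A \emph{secondary operator of degree $t$} is an element of
\[
H^t(\oL\otimes\oDiff(E_1,\ldots,E_k;F),\od).
\]
Those of degree zero are called \emph{transversal operators}. They form a space $\cS(E_1,\ldots,E_k;F)$, and $\cS_N:=\cS\cap\oDiff_N$.
\end{definition}

Thus a transversal operator is the class of a $\Phi$ such that $\nabla_X\circ\Phi\in I$ for all $X\in C$. Such $\Phi$ are closed under composition, and $I$ is an ideal among them. Hence $\cS$ is an operad colored by $C$-modules. It is a DG operad under the commutator with the internal differentials.

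\section{Normal Forms}\label{NF}

Fix $C$-modules $E_1,\ldots,E_k$ and a filtered $\cO$-module $G$. Let $\cK_s$ be the space of $G$-valued operators of finite order on $(\oL\otimes E_1)\times\cdots\times(\oL\otimes E_k)$, defined on arguments of total form degree $s$. Let $\cK_s^N$ consist of those of $\epsilon$-order at most $N$.

I regard these operators as linear maps on the tensor product over $K$ of their arguments. On this product, $\od$ is the total differential and $\iota_{i,a}$ is the insertion of $X_a$ in the $i$th factor. Define
\[
b\Phi:=\Phi\circ\od,\qquad h\Phi:=\sum_{i,a}(w^a_i\Phi)\circ\iota_{i,a},\qquad T:=bh+hb .
\]
Then $b:\cK^N_s\to\cK^{N+\epsilon}_{s-1}$ and $h:\cK_s^N\to\cK^{N-\epsilon}_{s+1}$. One has $b^2=0$. One also has $h^2=0$, since the $w$'s commute and the $\iota$'s are $\cO$-linear and anticommute. So $T$ commutes with $b$ and $h$. Moreover $b\cK_1=I$, because on form degree zero $\nabla_X=\iota_X\od$ and $\od=\sum_a\od x^a\otimes\nabla_{X_a}$.

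\begin{lemma}\label{Tlemma}
For $s\geq1$, the map $T$ is bijective on $\cK_s^N$, for every $N$ and for $\epsilon=1,2$.
\end{lemma}

The reason is that, up to terms of lower order, $T$ equals $s$ plus the number of derivatives along $C$. The details are in Appendix \ref{Comp}.

\begin{proposition}\label{Key}
For every $N$ and for $\epsilon=1,2$, the sequence
\[
\cdots\overset{b}{\longrightarrow}\cK_2^{N-2\epsilon}\overset{b}{\longrightarrow}\cK_1^{N-\epsilon}\overset{b}{\longrightarrow}\cK_0^{N}\longrightarrow\oDiff_N(E_1,\ldots,E_k;G)\longrightarrow0
\]
is exact. Moreover, there is an $\cO$-linear section $\sigma:\oDiff\to\Diff$ mapping $\oDiff_N$ to operators of Heisenberg order at most $N$.
\end{proposition}

\begin{proof}
Put $\eta:=T^{-1}h:\cK_s\to\cK_{s+1}$, for $s\geq0$. It is $\cO$-linear and lowers the $\epsilon$-order by $\epsilon$. For $s\geq1$ one has $b\eta+\eta b=\mathrm{id}$ on $\cK_s$, which gives exactness there.

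On $\cK_0$ put $\sigma:=\mathrm{id}-b\eta$. For $\Psi\in\cK_1$ one has $b\eta b\Psi=b\Psi$, so $\sigma$ vanishes on $I$ and defines a section of $\Diff\to\oDiff$. In particular $\Phi=b\eta\Phi$ for $\Phi\in I$, which gives exactness at $\cK_0^N$.

It remains to bound the Heisenberg order of $\Theta:=\sigma\Phi$ when $\Phi$ has order at most $N$. Clearly $\Theta$ has order at most $N$. Since $h\eta=T^{-1}h^2=0$, one has $hb\eta=T\eta=h$, and so $h\Theta=0$. Evaluate this identity with $\od x^c\otimes e$ in the $i$th entry. The result is $\sum_a(w^a_i\Theta)\circ_iP^c_a=0$, that is,
\[
w^c_i\Theta=-\sum_a\delta_i(P^c_a)\,w^a_i\Theta .
\]
Iterating, $w^c_i\Theta$ has arbitrarily low order, so it is zero. Hence the Heisenberg order of $\Theta$ equals its order. This also proves surjectivity for $\epsilon=2$.
\end{proof}

\begin{remark}\label{Local}
Suppose that $C$ is a foliation of a finite dimensional manifold, and that the modules consist of sections of vector bundles, or are filtered by such. The \emph{normal form} $\sigma$ commutes with restriction to open sets. So transversal operators of bounded order can be defined, and compared, locally. In adapted coordinates $(y^i,u^\alpha)$ and flat frames, a class in $\oDiff$ has a unique representative involving only the $\partial/\partial u^\alpha$, and it is transversal iff the coefficients do not depend on $y$. Thus $\cS$ consists of the compatible families of multidifferential operators on the local leaf spaces.
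\end{remark}

\section{Strong Homotopy Structures}\label{SHS}

Consider the operad of all operators of finite order on cochains,
\[
\cE(E_1,\ldots,E_k;F):=\Diff(\oL\otimes E_1,\ldots,\oL\otimes E_k;\oL\otimes F).
\]
Its differential $\partial$ is the sum of $\partial_0:=[\od,\cdot\,]$ and of the commutator with the internal differentials. An operator has \emph{level} $j$ if it lowers the total form degree by $j$. In each arity only finitely many levels occur. Put
\[
\cE^\epsilon_N:=\{\Phi:\text{for all $j$, the level $j$ component of $\Phi$ has $\epsilon$-order}\leq N-\epsilon j\}.
\]
By Lemma \ref{Add}, these are subcomplexes and $\cE^\epsilon_N\circ_i\cE^\epsilon_{N'}\subset\cE^\epsilon_{N+N'}$. Moreover $\cE=\bigcup_N\cE^1_N$.

Let $\cE^+\subset\cE$ be the DG suboperad spanned by the operators of positive level and by the operators of level zero that commute with $\od$. Let $\rho:\cE\to\oL\otimes\oDiff$ restrict an operator to arguments of form degree zero, and then reduce it modulo $I$. It intertwines $\partial_0$ and $\od$. Operators of level zero preserve form degree zero, and $\rho$ kills operators of positive level. So $\rho$ restricts to a morphism of DG operads
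\[
\pi:\cE^+\longrightarrow\cS .
\]

\begin{theorem}\label{Res}
\begin{enumerate}
\item The map $\rho:(\cE,\partial_0)\to(\oL\otimes\oDiff,\od)$ is a quasi-iso\-mor\-phism.
\item For every $N$ and for $\epsilon=1,2$, the map $\pi:\cE^+\cap\cE^\epsilon_N\to\cS_N$ is surjective, and its kernel is acyclic, for $\partial_0$ as well as for $\partial$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\oL^t$ is projective and finitely generated, one has
\[
\oL^t\otimes\oDiff(\ldots;F)=\oDiff(\ldots;\oL^t\otimes F).
\]
So $\rho$ restricts to a cochain map
\[
(\cE^\epsilon_N,\partial_0)\longrightarrow\Big(\bigoplus_{t\geq0}\oDiff_{N+\epsilon t}(\ldots;\oL^t\otimes F),\od\Big).
\]
Filter both sides by the form degree $t$ of the values. This filtration is finite. On the $t$th quotient, the left hand side is $(\bigoplus_s\cK_s^{N+\epsilon t-\epsilon s},\pm b)$ with $G=\oL^t\otimes F$. By Proposition \ref{Key}, the map is a quasi-isomorphism on each quotient, hence it is a quasi-isomorphism. Taking $\epsilon=1$ and the union over $N$ gives (1).

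The right hand side has no cohomology in negative degrees, and its zeroth cohomology is $\cS_N$. This gives (2) for $\partial_0$. The operator $\partial-\partial_0$ preserves the level, and there are finitely many levels, so the kernel is acyclic for $\partial$ as well.
\end{proof}

By (1), every secondary operator is represented by a differential cochain map, unique up to a differential homotopy. This is how secondary operators act on characteristic cohomology. The next consequence of (2) will be used several times.

\begin{corollary}\label{Rigid}
Let the modules be trivially filtered, and let $\Phi\in\cE^\epsilon_N\cap\ker\pi$ be a $\partial_0$-cocycle of level $j\geq0$. If $N<\epsilon(j+1)$, then $\Phi=0$.
\end{corollary}

\begin{proof}
One has $\Phi=\partial_0\Psi$, with $\Psi$ of $\epsilon$-order at most $N-\epsilon(j+1)<0$.
\end{proof}

A DG operad $\cR$ is \emph{semifree} if it is free on generators $\cG=\bigoplus_{r\geq0}\cG_r$, and $\partial\cG_r$ lies in the suboperad generated by the $\cG_{r'}$ with $r'<r$. An SH algebra over an operad $\cP$ is, by definition, an algebra over a semifree resolution $\cR\to\cP$.

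\begin{definition}
Let $\cR$ be semifree, and assign a $C$-module to each of its colors. A \emph{secondary structure} is a morphism of DG operads $\varphi:\cR\to\cS$. A \emph{lift} of $\varphi$ is a morphism of DG operads $\Phi:\cR\to\cE^+$ with $\pi\Phi=\varphi$.

A \emph{weight} for $\varphi$ is an additional integer grading $|\cdot|$ of the $\cG_r$, invariant under permutations and extended additively to compositions, such that $\partial$ does not increase it and $\varphi(g)\in\cS_{|g|}$. A lift is \emph{$\epsilon$-bounded} if $\Phi(g)\in\cE^\epsilon_{|g|}$ for all generators $g$.
\end{definition}

The basic case is a $\cP$-algebra structure $\cP\to\cS$, composed with a resolution. A lift is then an SH $\cP$-algebra structure on cochains which induces the secondary operations in cohomology. The weight of a generator counts the derivatives in the identity for which it is a homotopy.

Suppose that $\cP$ has zero differential, that there are no internal differentials, and that $\cR$ is graded by homological degree. I then call this degree the \emph{level} of a generator, and say that a lift is \emph{homogeneous} if it preserves levels. This is automatic when $\cP$ and the modules are concentrated in degree zero.

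Let $\Omega_m$ be the polynomial differential forms on the $m$-simplex. As usual \cite{h97}, the \emph{space of lifts} is the simplicial set whose $m$-simplices are the morphisms $\cR\to\cE^+\otimes\Omega_m$ projecting to $\varphi\otimes1$. The space of $\epsilon$-bounded lifts is defined in the same way.

\begin{theorem}\label{Main}
Let $\varphi$ be a secondary structure on a diffiety.
\begin{enumerate}
\item It has a lift, and the space of all lifts is a contractible Kan complex.
\item The same holds for $\epsilon$-bounded lifts, for any weight, any splitting, and $\epsilon=1,2$. In particular, there is a lift $\Phi$ such that, for each generator $g$, the level $j$ component of $\Phi(g)$ has order at most
\[
|g|-2j .
\]
For trivially filtered modules, this component vanishes if $2j>|g|$.
\end{enumerate}
When the generators have levels, the lift can be chosen homogeneous.
\end{theorem}

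\begin{proof}
I prove (2). For (1), drop the bounds and use Theorem \ref{Res}(2) for the union over $N$.

It is enough to extend any map from the boundary of the $m$-simplex to the whole simplex, for all $m\geq0$. The case $m=0$ is existence. The restriction from $\Omega_m$ to forms on the boundary is surjective \cite{s77}; let $\Omega_m^\circ$ be its kernel. Let $\mathcal{Z}_N$ be the kernel of $\pi$ on $\cE^+\cap\cE^\epsilon_N$.

Suppose $\Phi$ is defined on the $\cG_{r'}$ with $r'<r$, and let $g\in\cG_r$ have weight $N$. By Theorem \ref{Res}(2), $\varphi(g)$ has a preimage $e\in\cE^+\cap\cE^\epsilon_N$. The prescribed boundary value of $\Phi(g)$ differs from $e$ by a form with coefficients in $\mathcal{Z}_N$. Extending this form gives an element $\Phi'\in(\cE^+\cap\cE^\epsilon_N)\otimes\Omega_m$ with the right boundary value and the right projection.

The element $\Phi(\partial g)$ is already defined, and it lies in the same space because $\partial$ does not increase the weight. So $\Phi(\partial g)-\partial\Phi'$ is a cocycle in $\mathcal{Z}_N\otimes\Omega^\circ_m$. This complex is acyclic, so the cocycle equals $\partial\Psi$ for some $\Psi$ in it. Put $\Phi(g):=\Phi'+\Psi$. Make these choices on a basis of $\cG_r$, and average over permutations to make them equivariant. This completes the induction.

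When the generators have levels, $\partial=\partial_0$ lowers the level by one, so $e$ and $\Psi$ can be chosen homogeneous.
\end{proof}

\section{Change of Splitting}\label{CS}

For Koszul operads, such as those of Lie, associative or Gerstenhaber algebras, uniqueness takes a more familiar form. Let $\cP$ be a quadratic Koszul operad, and $\cR=\cP_\infty$ its Koszul resolution. I use the following standard facts \cite[Chapter 10]{lv12}.

A $\cP_\infty$-structure is a family $(\Phi_r)_{r\geq1}$, where $\Phi_r$ is indexed by the part of the Koszul dual cooperad made of $r$ generators. Its equations express $\partial\Phi_r$ through compositions of $\Phi_{r'}$ and $\Phi_{r-r'}$. For $L_\infty$-algebras, $\Phi_r$ is the bracket with $r+1$ entries. An \emph{isotopy} is an $\infty$-morphism whose first component is the identity, and is given by a family $(f_r)_{r\geq1}$. Isotopies form a group acting on structures, and $f$ takes $\Phi$ to $\Phi'$ iff
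\begin{equation}\label{Iso}
\Phi'_r=\Phi_r\pm\partial f_r+\cdots\qquad\text{for all }r .
\end{equation}
The dots stand for compositions of total index $r$, made of one $\Phi_{r'}$ or $\Phi'_{r'}$ and at least one $f_{r''}$.

Assume that there are no internal differentials, and that the generators of $\cP$ act by transversal operators of order at most $q$. Give $\Phi_r$ weight $qr$ and level $r-1$. In this section lifts are homogeneous, and $f_r$ has level $r$.

\begin{proposition}\label{Isot}
Any two lifts are related by an isotopy with components in $\cE$. If both lifts are $\epsilon$-bounded, one can take $f_r\in\cE^\epsilon_{qr}$.
\end{proposition}

\begin{proof}
Suppose the lifts $\Phi,\Phi'$ agree in indices less than $r$. Then $\Phi'_r-\Phi_r$ is a cocycle in $\ker\pi$. By Theorem \ref{Res} it equals $\pm\partial f_r$ for some equivariant $f_r$ of level $r$, which can be taken in $\cE^\epsilon_{qr}$ in the bounded case. Act on $\Phi$ by the isotopy whose only component is $f_r$. By (\ref{Iso}), the result is again a lift, bounded if $\Phi$ was, and it agrees with $\Phi'$ up to index $r$. Now iterate. The composition of all these isotopies is finite in each index.
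\end{proof}

\begin{theorem}\label{First}
Let the modules be trivially filtered, and let $q=1$.
\begin{enumerate}
\item Each splitting determines a unique $2$-bounded lift. In it, $\Phi_1$ has order at most one, $\Phi_2$ is $\cO$-multilinear, and $\Phi_r=0$ for $r\geq3$.
\item The lifts determined by two splittings are related by a unique isotopy with $\cO$-multilinear components. For three splittings, the composition of two of these isotopies is the third.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{Main} there is a $2$-bounded lift, and its $\Phi_r$ has order at most $r-2(r-1)=2-r$. If two such lifts agree below $r$, their difference in index $r$ is a cocycle of level $r-1$ in $\cE^2_r\cap\ker\pi$. It vanishes by Corollary \ref{Rigid}, as $r<2r$.

A $2$-bounded lift is $1$-bounded, and the latter notion does not depend on the splitting. So Proposition \ref{Isot} gives an isotopy with $f_r\in\cE^1_r$. As $f_r$ has level $r$, this means exactly that $f_r$ is $\cO$-multilinear. If two such isotopies agree below $r$, their difference in index $r$ is a cocycle by (\ref{Iso}). It vanishes by Corollary \ref{Rigid}, as $r<r+1$. The last claim follows from uniqueness.
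\end{proof}

\part{Geometric Applications}

\section{Vector Fields and Differential Operators}\label{Ex}

Let $\oX:=\mathrm{Der}\,\cO/C\simeq V$, with the Bott connection. The first application gives the SH Lie-Rinehart algebra of \cite{v14} on an arbitrary diffiety.

\begin{corollary}\label{LR}
A splitting makes $(\oL,\oL\otimes\oX)$ into an SH Lie-Rinehart algebra whose brackets and anchors have at most three entries. The $L_\infty$-algebras and $L_\infty$-modules given by different splittings are canonically isotopic. For a foliation, the structure is that of \cite{v14}, up to sign conventions.
\end{corollary}

\begin{proof}
Consider the Lie algebra $\mathrm{Der}\,\cO\ltimes\cO$, with $\cO$ abelian. For $u,v\in V\oplus\cO$, let $\{u,v\}$ be the projection of $[u,v]$ to $V\oplus\cO$ along $C$. This operator has order at most one. The Jacobi identity gives, for $X\in C$,
\begin{gather*}
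\nabla_X\{u,v\}=\{\nabla_Xu,v\}+\{u,\nabla_Xv\}+\nabla_{[X,u]^C}v-\nabla_{[X,v]^C}u,\\
\{\{u,v\},z\}+\text{cyclic}=-\nabla_{[u,v]^C}z-\text{cyclic}.
\end{gather*}
Since $\nabla_{Y^C}=\sum_aY(x^a)\nabla_{X_a}$, both right hand sides lie in $I$. So $\oX$ is a Lie algebra in $\cS$, and $\cO$ is a module over it. Theorem \ref{First} provides brackets and anchors with at most three entries, and the canonical isotopies.

It remains to check the Leibniz rules: the anchors must be derivations in the last entry and $\oL$-linear in the others, and they must measure the failure of the brackets to be $\oL$-linear. The products by elements of $\oL$ are cocycles of level zero in $\cE^2_0$. So the defect of each rule for the binary operations is a cocycle of level zero in $\cE^2_1$. It lies in $\ker\pi$, because the rule holds in form degree zero, and it vanishes by Corollary \ref{Rigid}.

It follows, by the usual expansion, that the Jacobiators of the binary operations obey the rules required of the ternary ones. These Jacobiators are the differentials of the ternary operations. Hence the defects for the ternary operations are cocycles of level one in $\cE^2_2$, and they vanish by Corollary \ref{Rigid} too.

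In \cite{v14} the binary operations extend $\{\cdot,\cdot\}$, have order one, and differentiate functions along $V$ only. So they are killed by the $w^a_i$. The ternary operations there are $C^\infty(M)$-multilinear. That structure is therefore a $2$-bounded lift, and Theorem \ref{First}(1) identifies it with the present one.
\end{proof}

Now let $\cD:=\Diff(\cO;\cO)$ and $\overline{\cD}:=\oDiff(\cO;\cO)$, both filtered by the order. Notice that $\overline{\cD}$ is a left $\cD$-module.

\begin{corollary}
On any diffiety, $\oL\otimes\overline{\cD}$ is an $A_\infty$-algebra with $m_1=\od$, inducing composition of secondary operators in degree zero, and such that
\[
m_k(\oL\otimes\overline{\cD}_{p_1},\ldots,\oL\otimes\overline{\cD}_{p_k})\subset\oL\otimes\overline{\cD}_{p_1+\cdots+p_k-2(k-2)},\qquad k\geq2 .
\]
\end{corollary}

\begin{proof}
Put $\mu(D_1,D_2):=\sigma(D_1)\cdot D_2$ for $D_1,D_2\in\overline{\cD}$. This map is $\cO$-linear in $D_1$, and each $\delta_2(f)$ replaces $\sigma(D_1)$ by its commutator with $f$. So $\mu$ has order at most zero as a map of filtered modules.

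For $\Delta\in\cD$ with class $\overline{\Delta}$, one has $\Delta-\sigma\overline{\Delta}=b\eta\Delta=\sum_a\theta_a(\Delta)\circ X_a$, where the $\theta_a:\cD\to\cD$ are $\cO$-linear and do not raise the order. Hence
\[
\Delta\cdot D=\mu(\overline{\Delta},D)+\sum_a\theta_a(\Delta)\cdot\nabla_{X_a}D,\qquad D\in\overline{\cD}.
\]
Taking $\Delta=X\circ\sigma(D_1)$ shows that $\mu$ is transversal. Taking $\Delta=\sigma(D_1)\circ\sigma(D_2)$ shows that it is associative modulo $I$. Now apply Theorem \ref{Main} with all weights equal to zero. The operation $m_k$ has level $k-2$.
\end{proof}

This should be compared with \cite{v15}, where the leading components of the operations are shown to vanish from the fourth one on.

\begin{corollary}\label{Braces}
On a foliated manifold, the characteristic cochains with coefficients in the Hochschild complex $\bigoplus_r\oDiff(\cO,\ldots,\cO;\cO)[-r]$ ($r$ entries) form a homotopy braces algebra, unique up to a contractible choice. It can be chosen so that its components of level $j$ lower the total order of the coefficients by at least $2j$.
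\end{corollary}

\begin{proof}
Filter the coefficients by the total order. On each local leaf space, the cup product and the braces make polydifferential operators an algebra over the braces operad. These operations have order at most zero as maps of filtered modules, because each derivative falling on a coefficient lowers the order of the result by one. By Remark \ref{Local} they define a secondary structure. Apply Theorem \ref{Main} with all weights equal to zero.
\end{proof}

Finally, the Poisson bracket of a presymplectic manifold has $q=2$. For the bracket with $k$ entries, Theorem \ref{Main} gives the order $2(k-1)-2(k-2)=2$, in agreement with the formulas of Oh and Park \cite{op05}. By Proposition \ref{Isot}, every differential $L_\infty$-structure on $\oL$ lifting this Poisson bracket is isotopic to theirs.

\section{Optimality of the Bound}\label{Opt}

In this section $C$ is a foliation of a finite dimensional manifold $M$, and modules are trivially filtered modules of sections of vector bundles. Let $C\Lambda^1$ be the annihilator of $C$, and $C\Lambda^2$ its second exterior power.

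Fix $j\geq1$ and $N\geq2j$, and put $m:=N-2j$. Let $\overline{J}{}^m$ be the $C$-module of $m$-jets of local first integrals. By Remark \ref{Local}, there are transversal operators $d:\cO\to C\Lambda^1$ and
\[
\mu(\xi_1,\ldots,\xi_j,g):=d\xi_1\otimes\cdots\otimes d\xi_j\otimes\mathrm{jet}^mg\ \in\ F:=(C\Lambda^2)^{\otimes j}\otimes\overline{J}{}^m ,
\]
where $\xi_i\in C\Lambda^1$, $g\in\cO$, and $g$ is given a color of its own. They have orders at most $1$ and $j+m$, and satisfy $\mu\circ_id=0$ for $i\leq j$.

The operad with these generators and relations has a minimal resolution generated by $d$ and by operations $\mu_S$, $S\subset\{1,\ldots,j\}$, with
\[
\mu_\varnothing=\mu,\qquad\partial\mu_S=\sum_{i\in S}\pm\,\mu_{S\smallsetminus\{i\}}\circ_id .
\]
Indeed, the operations of this free operad with values in $F$, and with a given nonempty set of entries in the source of $d$, form a tensor product of acyclic two-term complexes. The generator $\mu_S$ has level $|S|$ and weight $j+m+|S|$. The last one, $\mu_{\mathrm{top}}:=\mu_{\{1,\ldots,j\}}$, has level $j$ and weight $N$. Theorem \ref{Main} gives a lift $(\tilde d,\tilde\mu_S)$ with
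\begin{equation}\label{Bounds}
\mathrm{ord}\,\tilde d\leq1,\qquad\mathrm{ord}\,\tilde\mu_S\leq j+m-|S| .
\end{equation}

\begin{theorem}\label{Sharp}
\begin{enumerate}
\item If $C$ has an involutive complement, then $\pi$ has a section which is a morphism of operads, takes values in level zero, and preserves the order. So every secondary structure has a lift with no higher homotopies.
\item Suppose that $C$ has no involutive complement. Take any lift of the above structure in which $\tilde d$, and the $\tilde\mu_S$ other than $\tilde\mu_{\mathrm{top}}$, satisfy (\ref{Bounds}). Then $\tilde\mu_{\mathrm{top}}$ is nonzero, and its order is at least $N-2j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Use charts $(y,u)$ adapted to both foliations, and flat frames. Changes of charts have the form $y'=y'(y)$, $u'=u'(u)$, and changes of frames depend on $u$ only. Write cochains as $\sum_Je_J(y,u)\,\od y^J$. Let a transversal operator act on the coefficients $e_J$, with $y$ as a parameter, and multiply the forms $\od y^J$. This rule is independent of the chart, commutes with $\od$, and respects compositions, permutations and orders.

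(2) On functions, $\tilde d$ has order at most one and agrees with $d$ on local first integrals. So there is a complement $V$ such that, in adapted coordinates,
\[
\tilde df=\sum_\alpha V_\alpha(f)\,du^\alpha,\qquad\text{where the }V_\alpha=\frac{\partial}{\partial u^\alpha}+\sum_iV^i_\alpha\frac{\partial}{\partial y^i}\text{ span }V .
\]
By hypothesis, the curvature of $V$ is nonzero at some point $z$. Center the coordinates at $z$. After a linear change, $V^i_\alpha(z)=0$, so that
\[
V^i_\alpha=\sum_\beta c^i_{\alpha\beta}u^\beta+\sum_le^i_{\alpha l}y^l+O(2).
\]
The curvature at $z$ has components $c^i_{\beta\alpha}-c^i_{\alpha\beta}$. Fix an $i$ for which these are not all zero, and put
\[
f:=y^i-\sum_{\alpha,l}e^i_{\alpha l}\,y^lu^\alpha,\qquad\zeta:=\sum_{\alpha,\beta}c^i_{\alpha\beta}\,u^\beta du^\alpha,\qquad\gamma:=\tilde df-\zeta .
\]
Then $\zeta$ is a flat section of $C\Lambda^1$ with $d\zeta(z)\neq0$, and $\gamma$ vanishes to second order at $z$. Let $g$ be a monomial of degree $m$ in the $u^\alpha$.

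Let $\mathcal{C}=\oL\oplus(\oL\otimes C\Lambda^1)[-1]$ be the cone of $\tilde d$. The equations of a lift say that the $\tilde\mu_S$ are, up to signs, the components of a cochain map of degree $-j$,
\[
\tilde\mu:\mathcal{C}^{\otimes j}\otimes\oL\longrightarrow\oL\otimes F .
\]
Here $S$ is the set of entries taken from the first summand of $\mathcal{C}$. Differential operators are local, so I may work near $z$. The $1$-cocycles $\xi:=(\od f,\gamma)$ and $(0,-\zeta)$ of $\mathcal{C}$ differ by the coboundary of $f$. As $\oL\otimes F$ has no coboundaries in degree zero, and $I$ vanishes on flat sections,
\[
\tilde\mu(\xi,\ldots,\xi,g)=\pm\tilde\mu_\varnothing(\zeta,\ldots,\zeta,g)=\pm(d\zeta)^{\otimes j}\otimes\mathrm{jet}^mg .
\]
This is nonzero at $z$.

Now expand the left hand side. The term indexed by $S$ has $\od f$ in the entries in $S$, and $\gamma$ in the other $j-|S|$ entries. Its arguments vanish at $z$ to total order at least $2(j-|S|)+m$. If $|S|<j$, this exceeds the order of $\tilde\mu_S$ allowed by (\ref{Bounds}), so the term vanishes at $z$. Therefore
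\[
\tilde\mu_{\mathrm{top}}(\od f,\ldots,\od f,g)(z)\neq0 .
\]
Since $g$ vanishes to order $m$ at $z$, the order of $\tilde\mu_{\mathrm{top}}$ is at least $m$.
\end{proof}

For instance, (2) applies to the Hopf fibration $S^3\to S^2$. A leaf of a complementary foliation would cover $S^2$, and would thus be a global section. So arbitrarily high levels occur already for a foliation by circles.

\section{Secondary Operators of Positive Degree}\label{Pos}

By Theorem \ref{Res}(1), secondary operators of all degrees form the operad $H(\cE,\partial_0)$. In particular, each identity among them holds on cochains up to a differential homotopy. One may ask whether these homotopies can always be made coherent. They cannot.

\begin{proposition}\label{Massey}
There are a compact foliated manifold, an operad $\cP$, and a morphism $\cP\to H(\cE)$ sending the generators to secondary operators of degree one, which is not induced by any morphism from a resolution of $\cP$ to $\cE$.
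\end{proposition}

\begin{proof}
Let $M$ be the quotient of the three dimensional Heisenberg group by its integer lattice, foliated by a single leaf. Then $\oDiff(\cO;\cO)=\cO$. Left multiplication $\Lambda(M)\to\cE(\cO;\cO)$ is a morphism of DG algebras and a right inverse of $\rho$, so it is a quasi-isomorphism.

There is a coframe $\alpha,\beta,\gamma$ with $d\alpha=d\beta=0$ and $d\gamma=\alpha\beta$. The classes $[\alpha],[\beta]$ span $H^1(M)$, and all their products vanish. Let $\cP$ be the algebra with two generators $s,t$ of degree one and zero products, seen as an operad in arity one. Send $s$ to $[\alpha]$ and $t$ to $[\beta]$.

In a resolution of $\cP$, the Massey product $\langle s,s,t\rangle$ contains zero. A morphism to $\cE$ inducing the given one would imply the same for $\langle[\alpha],[\alpha],[\beta]\rangle$. But the latter has no indeterminacy and equals $\pm[\alpha\gamma]$. This class is nonzero, because $\alpha\gamma\beta$ is a volume form.
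\end{proof}

\part{Appendixes}
\appendix

\section{Proofs of Lemmas \ref{Add} and \ref{Tlemma}: Computational Details}\label{Comp}

\begin{proof}[Proof of Lemma \ref{Add}]
An operation $\delta_l(f)$ or $w^a_l$ in an entry belonging to $\Phi$ acts on $\Phi$ alone. If the entry $l$ belongs to $\Psi$, then
\begin{align*}
\delta_l(f)(\Phi\circ_i\Psi)&=(\delta_i(f)\Phi)\circ_i\Psi+\Phi\circ_i\delta_l(f)\Psi,\\
w^a_l(\Phi\circ_i\Psi)&=(w^a_i\Phi)\circ_i\Psi+\Phi\circ_iw^a_l\Psi-\sum_c(\delta_i(P^a_c)\Phi)\circ_i\delta_l(x^c)\Psi .
\end{align*}
The last sum has weight $2\geq\epsilon$. So a monomial of weight $m$, applied to $\Phi\circ_i\Psi$, gives a sum of terms $\pm(\omega'\Phi)\circ_i(\omega''\Psi)$ in which the weights of $\omega'$ and $\omega''$ add up to at least $m$. The claim follows from the definition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Tlemma}]
Let $e^c_i$ be multiplication by $\od x^c$ in the $i$th factor. Put $L_{i,a}:=[\od,\iota_{i,a}]$ and
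\[
\cN\Phi:=\sum_{i,a}(w^a_i\Phi)\circ L_{i,a}.
\]
The operator $L_{i,a}$ acts on the $i$th factor only, and its commutator with $f\in\cO$ is $X_a(f)$. So it has $\epsilon$-order at most $\epsilon$, and $\cN$ preserves $\cK^N_s$.

\emph{Step 1: two identities.} From $\delta_i(x^c)(\Phi\circ\od)=(\delta_i(x^c)\Phi)\circ\od+\Phi\circ e^c_i$ one gets
\[
T\Phi=\cN\Phi+\sum_{i,a,c}P^a_c\,\Phi\circ e^c_i\iota_{i,a}.
\]
Write $P^a_c\Phi=\Phi\circ_iP^a_c-\delta_i(P^a_c)\Phi$. By (\ref{P}), $\sum_aP^a_c\iota_{i,a}=\iota_{i,c}$, and $\sum_{i,c}e^c_i\iota_{i,c}$ is the total form degree. Hence, for $\Phi\in\cK_s$,
\begin{equation}\label{T1}
T\Phi=\cN\Phi+s\Phi-\sum_{i,a,c}(\delta_i(P^a_c)\Phi)\circ e^c_i\iota_{i,a}.
\end{equation}
Similarly, using $[L_{l,a},x^c]=P^c_a$ and (\ref{P}),
\begin{align}
w^b_l\cN\Phi&=\cN w^b_l\Phi+\sum_{a,c}P^b_c\,(w^a_l\Phi)\circ_lP^c_a\nonumber\\
&=\cN w^b_l\Phi+w^b_l\Phi+\sum_{a,c}P^b_c\,\delta_l(P^c_a)\,w^a_l\Phi .\label{T2}
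\end{align}
If $\Phi\in\cK^N_s$, the last sum in (\ref{T1}) lies in $\cK_s^{N-1}$, and the last sum in (\ref{T2}) lies in $\cK_s^{N-\epsilon-1}$. So, on $\mathrm{gr}\,\cK_s:=\bigoplus_N\cK^N_s/\cK^{N-1}_s$,
\[
T=\cN+s,\qquad w^b_l\,\cN=(\cN+1)\,w^b_l .
\]

\emph{Step 2: the spectrum of $\cN$.} Suppose that $\tau\in\mathrm{gr}\,\cK_s$ is killed by all products of $r+1$ of the $w$'s. I claim that
\[
\cN(\cN-1)\cdots(\cN-r)\tau=0 .
\]
For $r=0$ this follows from the definition of $\cN$. For $r>0$, put $\tau':=(\cN-1)\cdots(\cN-r)\tau$. Then
\[
w^b_l\tau'=\cN(\cN-1)\cdots(\cN-r+1)\,w^b_l\tau=0
\]
by induction on $r$. So $\cN\tau'=0$, as claimed.

\emph{Step 3: bounded filtrations.} Suppose that $E_i=E_{i,p_i}$ for all $i$, which includes the case of trivial filtrations. Then $\cK^N_s=0$ for $N<-\sum_ip_i$. So each $\cK^N_s$ is finitely filtered, and it is killed by all long enough products of $w$'s. By Steps 1 and 2, the restriction of $T$ to $\cK^N_s$ is annihilated by a polynomial whose roots are integers $\geq s$. For $s\geq1$, it is therefore invertible.

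\emph{Step 4: the general case.} The map $T$ commutes with restriction to the submodules $E_{i,p_i}$. Let $\Phi\in\cK^N_s$, with $s\geq1$. By Step 3, each restriction of $\Phi$ has a unique preimage of finite order, and this preimage has $\epsilon$-order at most $N$. By uniqueness these preimages are compatible. They define the unique preimage of $\Phi$ in $\cK^N_s$.
\end{proof}

\section{Lie Pairs}

Let $L$ be a Lie algebroid over a manifold $M$, and $C\subset L$ a Lie subalgebroid. Theorems \ref{Res}, \ref{Main} and \ref{First} hold in this setting too, for coefficients in vector bundles with a flat $C$-connection. A splitting now means a complement $V$ of $C$ in $L$, and operators are defined as follows.

Let $U$ be the universal enveloping algebra of $L$. For a vector bundle $E$, put $U(E):=U\otimes\Gamma(E^\ast)$. Tensor products over $\cO=C^\infty(M)$ of left $U$-modules are left $U$-modules, so the spaces
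\[
\Diff(E_1,\ldots,E_k;F):=\mathrm{Hom}_U\big(U(F),U(E_1)\otimes\cdots\otimes U(E_k)\big)
\]
form an operad. It acts on sections through the functor $\mathrm{Hom}_U(\cdot,\cO)$, and it contains $\nabla_X$ and $\od$, given by the usual formulas. Define $I$, $\oDiff$, $\cS$ and $\cE$ as before. The proofs of the three theorems use only Lemma \ref{Add} and the exact sequence of Proposition \ref{Key}, so it is enough to establish these two.

By the Poincar\'e-Birkhoff-Witt theorem \cite{r63}, $U$ is locally a free $\cO$-module on the ordered monomials in a frame of $V$ followed by a frame of $C$. Give weight $1$ to $V$ and weight $\epsilon$ to $C$, and let the $\epsilon$-order be the resulting filtration. Interchanging two adjacent letters of a word produces a commutator, whose weight is at most $\epsilon\leq2$. Moving a function to the left produces terms of lower weight. By induction on the length, a word of weight $N$ is thus a combination of ordered monomials of weight at most $N$. The action of a word on a tensor product distributes its letters among the factors. This gives Lemma \ref{Add}.

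Next, $\cK_\bullet=G\otimes\bigotimes_i(U\otimes\Lambda^\bullet C\otimes E_i^\ast)$. Give $\Lambda^sC$ weight $\epsilon s$. The associated graded complex is
\[
G\otimes\bigotimes_i\big(S^\bullet V\otimes S^\bullet C\otimes\Lambda^\bullet C\otimes E_i^\ast\big),
\]
with the Koszul differential of $S^\bullet C\otimes\Lambda^\bullet C$. Its homology is $G\otimes\bigotimes_i(S^\bullet V\otimes E_i^\ast)$, concentrated in degree zero. Hence each step of the filtration of $\cK_\bullet$ has no homology in positive degrees, and its zeroth homology embeds in that of the next step. At the $N$th step, this homology is spanned by the monomials in $V$ of total length at most $N$, for both values of $\epsilon$. So it is $\oDiff_N$, and the sequence of Proposition \ref{Key} is exact.

\end{document}
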